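\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\1{\mathbf{1}}
\newcommand\al{\alpha}
\newcommand\gam{\gamma}
\newcommand\Gam{\Gamma}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bde}{\stackrel{\mathrm{bd}}{\sim}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Model sets and the regularity of equidecompositions]
{Bounded distance equivalent model sets and the regularity of equidecompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

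\begin{abstract}
Etkind, Grepstad, Kolountzakis and Lev proved that if two model sets with the same lattice $\Gam\subset\R^m\times\R^n$ and Riemann measurable windows are bounded distance equivalent, then the windows are $p_2(\Gam)$-equidecomposable with measurable pieces. They asked whether the pieces can be Riemann measurable. We prove that (i) for windows in generic position this is possible if and only if the model sets admit a bounded distance bijection whose displacement has a uniform mean; and (ii) this condition is automatic if and only if $p_2(\Gam)$ has rank $n+1$. It can fail even when each window is a union of two squares. We also show that for arbitrary bounded measurable windows, bounded distance equivalence for almost all translates holds if and only if two copies of one window are measurably equidecomposable to two copies of the other. One copy always suffices if and only if the rank is $n+1$.
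\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a group of translations of $\R^n$. We call two bounded measurable sets $W,W'\subset\R^n$ \emph{$G$-equidecomposable with measurable pieces} if there are measurable sets $W_1,\dots,W_s$ and vectors $g_1,\dots,g_s\in G$ such that
\begin{equation}\label{eq:equi}
\sum_i \1_{W_i}=\1_W,\qquad \sum_i \1_{W_i+g_i}=\1_{W'}\qquad\text{a.e.}
\end{equation}
If the $W_i$ are bounded and have boundaries of measure zero, we speak of \emph{Riemann measurable pieces}. All our equidecompositions are thus up to measure zero.

The history of circle squaring suggests that once an equidecomposition exists, its pieces can be made regular. Laczkovich's solution \cite{Lac90} was followed by solutions with measurable \cite{GMP17}, Borel \cite{MU17} and Riemann measurable pieces \cite{MNP22}; see also \cite{UVW26}. These works use translations for which the two sets have very small discrepancy. Without a discrepancy estimate, measurable pieces are still provided by a theorem of Cie\'sla and Sabok \cite{CS22}, if the sets have uniformly positive density along the orbits.

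\subsection{}
Let $\Gam$ be a lattice in $\R^m\times\R^n$, and let $p_1,p_2$ be the coordinate projections. We always assume that $p_1|_\Gam$ is injective and that $G=p_2(\Gam)$ is dense in $\R^n$. We write
\[
\operatorname{rank} G=n+d .
\]
Then $1\le d\le m$, and $d=m$ exactly when $p_2|_\Gam$ is injective. A bounded window $W\subset\R^n$ defines the \emph{model set}
\[
\Lam(W)=\{p_1(\gam):\gam\in\Gam,\ p_2(\gam)\in W\}.
\]
A bijection $\tau:\Lam\to\Lam'$ is a \emph{bounded distance bijection} if its displacement $\tau(\lam)-\lam$ is bounded. If one exists we write $\Lam\bde\Lam'$.

Using \cite{CS22}, Etkind, Grepstad, Kolountzakis and Lev proved that if $W,W'$ are Riemann measurable sets of positive measure and $\Lam(W)\bde\Lam(W')$, then $W,W'$ are $G$-equidecomposable with measurable pieces \cite[Theorem 4.1]{EGKL25}. Here the windows are more regular than the pieces, and the gap might be closed from either side. Can the pieces be taken Riemann measurable? This is asked in \cite[Section 5.1]{EGKL25}, and answered there positively for $m=1$. And can the windows be taken merely measurable? We answer both questions for every lattice, and in each case find a necessary and sufficient condition valid in all dimensions.

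\subsection{}
The paper is organized as follows.

Section \ref{s:prelim} is preliminary. It translates the problem into one about flows on $\Z^d$.

In Section \ref{s:riem} we prove that the pieces can be taken Riemann measurable whenever there is a bounded distance bijection whose displacement has a uniform mean. The condition is also necessary if the boundaries of the windows avoid $G$ (Theorem \ref{thm:mean}). An equivalent criterion is given in terms of discrepancy (Theorem \ref{thm:crit}).

In Section \ref{s:counter} we show that the question from \cite{EGKL25} has a negative answer for \emph{every} lattice with $d\ge2$ (Theorem \ref{thm:every}). For suitable lattices, with any $m,n\ge2$, the answer is negative even for polytopes (Theorem \ref{thm:poly}). This strengthens \cite[Theorem 5.8]{EGKL25} for $n\ge 2$, in that all Riemann measurable pieces are excluded, and not only polytope pieces.

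In Section \ref{s:meas} we remove the assumption of Riemann measurability. The conclusion is then that two copies of $W$ are equidecomposable to two copies of $W'$ (Theorem \ref{thm:two}). For every lattice with $d\ge2$ the second copy is needed (Theorem \ref{thm:one}). In particular, the density assumption in \cite{CS22} cannot be dropped.

\section{Model sets and flows}\label{s:prelim}

In this section we fix coordinates and collect some standard facts.

\subsection{Coordinates}
Any basis of $G$ contains $n$ linearly independent vectors. After a linear change of variables we may therefore assume that
\[
G=\Z^n\oplus\Z\al_1\oplus\dots\oplus\Z\al_d .
\]
For $k\in\Z^d$ put $k\al=\sum k_i\al_i$. The action $x\mapsto x+k\al$ of $\Z^d$ on $\T^n=\R^n/\Z^n$ is free, minimal and uniquely ergodic. For a function $u$ on $\T^n$ we write $u^x(k)=u(x+k\al)$. Given two windows, we define functions on $\T^n$ by
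\[
\chi_W(x)=\sum_{l\in\Z^n}\1_W(x+l),\qquad f=\chi_W-\chi_{W'} .
\]
We say that the point $x+k\al+l$ of the coset $x+G$ lies \emph{over} $k$. There are $\chi_W^x(k)$ points of $W$ over $k$. A \emph{matching on $x+G$} is a bijection $W\cap(x+G)\to W'\cap(x+G)$ with finitely many displacements. As the windows are bounded, this is the same as a bijection which changes $k$ by a bounded amount.

Lift the above basis of $G$ to $\Gam$, and add a basis of the kernel of $p_2|_\Gam$. This gives coordinates $\gam=(l,k,k')\in\Z^n\times\Z^d\times\Z^{m-d}$ on $\Gam$ in which $p_2(\gam)=l+k\al$. Put $\kappa(\gam)=(k,k')\in\Z^m$. Both $(\kappa,p_2)$ and $(p_1,p_2)$ are linear coordinate systems on $\R^{m+n}$, so
\begin{equation}\label{eq:T}
p_1(\gam)=T\kappa(\gam)+T'p_2(\gam),
\end{equation}
where $T,T'$ are linear maps and $T$ is invertible.

\subsection{Flows}
We use the maximum norm, and put $Q(z,r)=\{k\in\Z^d:|k-z|\le r\}$. A \emph{flow} is a function $\ph:\Z^d\to\R^d$, where $\ph_i(k)$ is the amount sent along the edge from $k$ to $k+e_i$. Its divergence is
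\[
\dv\ph(k)=\sum_{i=1}^d\big(\ph_i(k)-\ph_i(k-e_i)\big).
\]
For a finite nonempty set $S\subset\Z^d$, let $\partial S$ be the set of edges with exactly one endpoint in $S$. For $u:\Z^d\to\R$ put
\[
u(S)=\sum_{k\in S}u(k),\qquad \|u\|_*=\sup_S\frac{|u(S)|}{|\partial S|}.
\]
By the max-flow min-cut theorem and compactness, $\|u\|_*\le M$ if and only if $u=\dv\ph$ for some flow with $|\ph|\le M$.

We will use the averages
\[
A_Ru(k)=R^{-d}\sum_{v\in\{0,\dots,R-1\}^d}u(k+v).
\]
They commute with $\dv$ and do not increase $\|\cdot\|_*$. By telescoping,
\begin{equation}\label{eq:D}
u-A_Ru=\dv(D_Ru),\qquad |D_Ru|\le R\sup|u|,
\end{equation}
where each component of $D_Ru$ is a finite linear combination of translates of $u$.

The same notation is used on $\T^n$, with translation by $\al_i$ in place of $e_i$, and with $\|u\|_*=\operatorname{ess\,sup}_x\|u^x\|_*$. If $u$ is Riemann integrable, then $A_Ru\to\int u$ uniformly. In this case we also have
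\begin{equation}\label{eq:orbit}
\|u\|_*\le\|u^0\|_* ,
\end{equation}
because $x\mapsto u^x(S)$ is continuous a.e.\ and is bounded by $\|u^0\|_*|\partial S|$ on a dense orbit.

\subsection{Matchings}
The first equivalence in the next lemma is from \cite[Section 4]{EGKL25}. The rest is a form of Laczkovich's criterion \cite{Lac92}.

\begin{lemma}\label{lem:match}
Let $W,W'$ be bounded and $x\in\R^n$. Then $\Lam(W-x)\bde\Lam(W'-x)$ if and only if there is a matching on $x+G$. These conditions imply $\|f^x\|_*<\infty$, and the converse holds if $W,W'$ have nonempty interiors.
\end{lemma}

\begin{proof}
We may take $x=0$. A matching gives a bounded distance bijection once we lift each of its displacements to $\Gam$. Conversely, by \eqref{eq:T} a bounded distance bijection changes $\kappa$ by at most some integer $r$. Applying it to the points with $\kappa\in S\times[0,N)^{m-d}$ gives
\[
N^{m-d}\chi_W^0(S)\le (N+2r)^{m-d}\chi^0_{W'}(S+Q(0,r)).
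\]
Let $N\to\infty$, and do the same with $W,W'$ exchanged. Hall's theorem then yields a matching.

Given a matching, send a unit along a shortest lattice path for each matched pair. This is a bounded flow with divergence $f^0$.

Finally, suppose that $\|f^0\|_*\le M$ and the interiors are nonempty. Tile $\Z^d$ by cubes of side $R$, so large that each window has at least $2dMR^{d-1}$ points over each cube. Let $U$ be the union of the cubes meeting $S$, and let $U'$ be the union of the other cubes adjacent to $U$. Then
\[
\chi_W^0(S)\le\chi^0_{W'}(U)+M|\partial U|\le\chi_{W'}^0(U\cup U').
\]
The same holds with $W,W'$ exchanged, so Hall's theorem applies again.
\end{proof}

\section{Equidecomposability with Riemann measurable pieces}\label{s:riem}

\subsection{}
We say that a bounded distance bijection $\tau:\Lam\to\Lam'$ has a \emph{uniform mean displacement} if there is $v\in\R^m$ such that
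\[
\lim_{R\to\infty}R^{-m}\sum_{\lam\in\Lam\cap(t+[0,R)^m)}(\tau(\lam)-\lam)=v
\quad\text{uniformly in } t\in\R^m .
\]

\begin{theorem}\label{thm:mean}
Let $W,W'\subset\R^n$ be bounded Riemann measurable sets of positive measure. If there is a bounded distance bijection $\Lam(W)\to\Lam(W')$ with a uniform mean displacement, then $W,W'$ are $G$-equidecomposable with Riemann measurable pieces. The converse holds provided that $G$ does not meet $\partial W\cup\partial W'$.
\end{theorem}

The proviso is satisfied after almost every common translation of the windows. We will deduce the theorem from the following criterion.

\begin{theorem}\label{thm:crit}
For bounded Riemann measurable sets $W,W'$ of positive measure, the following are equivalent:
\begin{enumerate}
\item[(i)] $W,W'$ are $G$-equidecomposable with Riemann measurable pieces;
\item[(ii)] $f=\dv\ph$ a.e.\ for some Riemann integrable $\ph:\T^n\to\R^d$;
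\item[(iii)] $\|A_Rf\|_*\to0$ as $R\to\infty$.
\end{enumerate}
\end{theorem}

For comparison, by Lemma \ref{lem:match} and \cite[Theorem 4.1]{EGKL25}, measurable pieces exist if and only if $\|f\|_*<\infty$. The discrepancy hypothesis used in \cite{MU17}, \cite{MNP22} gives $\sup|A_Rf|=O(R^{-1-\eps})$, and then a flow as in (ii) is the sum of an explicit series. The equivalence of (ii) and (iii) may be compared with the description of the divergences of continuous vector fields in \cite{DP08}.

Two of the implications are immediate. If \eqref{eq:equi} holds with Riemann measurable pieces, then $f=\sum_i(\chi_{W_i}-\chi_{W_i}(\cdot-g_i))$ a.e., and telescoping each term gives (ii). If (ii) holds, then $A_Rf=\dv(A_R\ph-\int\ph)$ a.e., which gives (iii).

\subsection{Construction of a real-valued flow}
We prove that (iii) implies (ii). The point is that the factor $R$ in \eqref{eq:D} can be avoided.

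\begin{lemma}\label{lem:local}
Let $u$ be a Riemann integrable function on $\T^n$ with finitely many values, and suppose that $\|u\|_*\le M$. Then for every $R$ there is a Riemann integrable flow $\psi$ with $|\psi|\le3M$ and $\dv\psi=u-A_Ru$ a.e.
\end{lemma}

\begin{proof}
Let $Q=\{0,\dots,N-1\}^d$, where $N=2dR$. For a.e.\ $x$ there is a flow $\Phi_x$ on $\Z^d$, bounded by $M$, whose divergence agrees with $u^x$ on $Q$. We choose it to depend only on the restriction $u^x|_Q$, and put $\Phi_x=0$ if there is no such flow. Then $\Phi_x$ is locally constant at almost every $x$, so
\[
\eta(x)=N^{-d}\sum_{k\in Q}\Phi_{x-k\al}(k)
\]
is Riemann integrable and bounded by $M$. We have
\[
\eta(x-\al_i)=N^{-d}\sum_{k\in Q+e_i}\Phi_{x-k\al}(k-e_i),
\]
and replacing $Q+e_i$ by $Q$ changes this by at most $2M/N$. Hence the function $\rho=u-\dv\eta$ satisfies $|\rho|\le2dM/N=M/R$ a.e. The flow $\psi=\eta-A_R\eta+D_R\rho$ has divergence $u-A_Ru$, and $|\psi|\le3M$ a.e. Truncating its components makes the bound hold everywhere.
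\end{proof}

Assume (iii), and choose $R_j$ with $\|A_{R_j}f\|_*\le2^{-j}$. The functions $u_j=A_{R_1}\cdots A_{R_j}f$ satisfy $\|u_j\|_*\le2^{-j}$, and in particular $u_j\to0$ a.e. By the lemma, $u_j-u_{j+1}=\dv\psi_j$ a.e., where $|\psi_j|\le3\cdot2^{-j}$. The series
\[
\ph=D_{R_1}f+\sum_{j\ge1}\psi_j
\]
converges uniformly, so $\ph$ is Riemann integrable, and $\dv\ph=f$ a.e.

\subsection{Rounding the flow}
We turn to the proof that (ii) implies (i). We follow the scheme of Marks and Unger \cite{MU17}, which rests on the nested families of finite sets (``toasts'') of Gao, Jackson, Krohne and Seward. It was adapted to Riemann measurable pieces in \cite{MNP22}. That version uses quantitative approximations of the flow which we do not have, so we give the details.

For each $r$ there is a Riemann measurable set $B(r)\subset\T^n$ such that for every $x$ the set of \emph{$r$-markers} $\{k:x+k\al\in B(r)\}$ is maximal among the sets with mutual distances greater than $r$. To obtain it, cover $\T^n$ by finitely many cubes, each disjoint from its translates by $k\al$, $0<|k|\le r$. Then go through the cubes in order, each time adding all the points that do not conflict with those already chosen.

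Let $X\subset\T^n$ be an invariant set of full measure on which $f=\dv\ph$, and which avoids the discontinuities of $\ph$, the boundaries of the sets $B(r)$, $r=1,2,\dots$, and the projections of $\partial W$ and $\partial W'$. We may remove further invariant null sets from $X$.

In this subsection and the next, two points of $\Z^d$ are joined by an edge whenever $|k-k'|=1$, so that diagonal edges are included. A flow is an antisymmetric function on the directed edges, and $\ph^x$ is extended by zero to the new edges. All the constructions commute with translations.

\begin{lemma}\label{lem:round}
There are uniformly bounded integer flows $\psi^x$, $x\in X$, with divergence $f^x$, such that $\psi^{x+k\al}$ is the shift of $\psi^x$ by $k$, and the value of $\psi^x$ on each edge is a locally constant function on $X$.
\end{lemma}

\begin{proof}
If $d=1$, then $\ph$ modulo $1$ is invariant, hence constant a.e., and we subtract this constant. So let $d\ge2$.

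\emph{Step 1: nested sets.} Put $L_j=10^j$, and let $Z_j$ be the set of $10L_j$-markers. For $z\in Z_j$ we define a \emph{block} of level $j$ as follows. Start with $Q(z,L_j)$. For $i=j-1,\dots,1$ in turn, adjoin all the cubes $Q(y,3L_i)$, $y\in Z_i$, which meet the current set. Finally, adjoin the finite components of the complement.

The block and its complement are connected. Since $\sum_{i<j}6L_i<\frac23L_j$, the block lies in $Q(z,2L_j-3)$. Moreover, if $i<j$ and $y\in Z_i$, then $Q(y,2L_i)$ is contained in the block or disjoint from it. Indeed, if $Q(y,3L_i)$ was not adjoined, then the later cubes cannot reach $Q(y,2L_i)$, which thus lies in a single component of the complement. It follows that any two blocks are nested or disjoint, and that no triangle of the graph contains boundary edges of two different blocks.

The set of $x$ for which $Z_j$ meets $Q(0,L_j/2)$ has measure at least $20^{-d}$. So on a set of positive measure this happens for infinitely many $j$, and then the blocks cover $\Z^d$. By ergodicity we may assume that they cover $\Z^d$ for all $x\in X$.

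\emph{Step 2: the boundaries.} Let $D$ be a block. Every triangle has either zero or two edges in $\partial D$. Call two edges of $\partial D$ adjacent if they lie in a common triangle. Then $\partial D$ is connected, by the following argument of Tim\'ar \cite{Tim13}. A component $E$ of $\partial D$ has an even number of edges in every triangle, hence in every cycle, since triangles generate the cycles modulo $2$. But if $E\ne\partial D$, then the connectedness of $D$ and of its complement gives a cycle with exactly one edge in $E$.

Choose a rooted spanning tree of $\partial D$, depending only on the shape of $D$. Process the edges other than the root, starting from the leaves. If the current outward flow on an edge is $t$, change it to $\lfloor t+\vartheta\rfloor$ by adding a circulation around the triangle containing this edge and its parent. Here $\vartheta\in(0,1)$ is a fixed number. At the end the flow on the root is an integer too, since the total outward flow is $f^x(D)$. We do this for all the blocks. No triangle is used twice, so the flow on any edge changes by at most $3^d$, and different boundaries do not affect each other.

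Modulo $1$, each number $t$ above is an integer combination of values $\ph_i(x+k\al)$. There are countably many such combinations. We can thus choose $\vartheta$, and remove a null set from $X$, so that $t+\vartheta$ is never an integer. The integers obtained on $\partial D$ are then locally constant in $x$.

\emph{Step 3: the remaining edges.} Partition $\Z^d$ into finite regions, each consisting of a block with the blocks of lower levels removed. The flow is now an integer on all edges between regions. By the integral flow theorem for finite graphs, inside each region it can be replaced by an integer flow with the same divergence, bounded by $\sup|\ph|+3^d+1$. We take the lexicographically first such flow. For a region of level $j$, this choice depends only on finitely many values of $f^x$, on the markers of levels at most $j$ in a bounded set, and on finitely many integers from Step 2. So it is locally constant on $X$.
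\end{proof}

\subsection{From the flow to the pieces}
Partition $\Z^d$ into the Euclidean Voronoi cells of the $r$-markers, breaking ties lexicographically. Each cell comes from a convex set of diameter $O(r)$ containing a ball of radius $r/2$, so it has $O(r^{d-1})$ boundary edges. On the other hand, for large $r$ each window has at least $cr^d$ points over each cell, where $c>0$. Fix $r$ so large that this number exceeds the sum of $|\psi^x|$ over the boundary of the cell.

Whenever the net flow from a cell $V$ to a cell $V'$ is $t>0$, match $t$ points of $W$ over $V$ with $t$ points of $W'$ over $V'$. There are enough points to do so without using any of them twice. Since $\psi^x$ has divergence $f^x$, over each cell there remain equally many points of $W$ and of $W'$, and we match these with each other. All choices are made in the lexicographic order.

Let $\widetilde X\subset\R^n$ be the preimage of $X$. We have obtained a bijection $W\cap\widetilde X\to W'\cap\widetilde X$ whose displacement is locally constant and takes finitely many values. Each level set $E$ of the displacement is both open and closed in $\widetilde X$. As $\widetilde X$ is dense, the boundary of $\overline E$ does not meet $\widetilde X$, and $\overline E\cap\widetilde X=E$. So the sets $\overline E$ are the required Riemann measurable pieces. This proves Theorem \ref{thm:crit}. \qed

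\subsection{Proof of Theorem \ref{thm:mean}}
Let $\tau$ have a uniform mean displacement. Lift it to a bijection $\gam\mapsto\gam'$ from $\Gam_W=\Gam\cap p_2^{-1}(W)$ onto $\Gam_{W'}$. For a cube $Q\subset\R^m$ of side $R$, consider the sum
\[
\sigma(Q)=\sum_{\gam\in\Gam_W,\ \kappa(\gam)\in Q}(\kappa(\gam')-\kappa(\gam)).
\]
We claim that $R^{-m}\sigma(Q)$ tends to a limit $c$, uniformly in the position of $Q$. By \eqref{eq:T}, it suffices to check this for the corresponding sums of $p_1(\gam')-p_1(\gam)$, of $p_2(\gam)$, and of $p_2(\gam')$.

Up to $O(R^{m-1})$, the first is the sum of $\tau(\lam)-\lam$ over $\lam\in TQ$, and we apply the hypothesis after approximately tiling $TQ$ by cubes of side $\sqrt R$. The second is the sum over $(k,k')\in Q$ of the values at $k\al$ of the Riemann integrable function $y\mapsto\sum_{l\in\Z^n}(y+l)\1_W(y+l)$, so its averages converge uniformly. Up to $O(R^{m-1})$, the third is the same sum for $W'$. This proves the claim.

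Now send a unit from $\kappa(\gam)$ to $\kappa(\gam')$ along a shortest lattice path, for every $\gam\in\Gam_W$. This gives a bounded flow $\Phi$ on $\Z^m$ with $\dv\Phi(k,k')=f(k\al)$, whose sum over $Q$ is $\sigma(Q)+O(R^{m-1})$. Hence its $m$-dimensional averages satisfy $\eps_R:=\sup|A_R\Phi-c|\to0$. The divergence of $A_R\Phi-c$ at $(k,k')$ is $(A_Rf)(k\al)$. Summing it over $S\times[0,N)^{m-d}$ and letting $N\to\infty$, we get
\[
|(A_Rf)^0(S)|\le\eps_R|\partial S| .
\]
By \eqref{eq:orbit}, condition (iii) of Theorem \ref{thm:crit} holds, and the first assertion follows.

Conversely, suppose that \eqref{eq:equi} holds with Riemann measurable pieces. It defines a matching on $x+G$ for a.e.\ $x$. Take such points $x_j\to0$, and translate the matchings by $-x_j$. Since $\1_W$ and $\1_{W'}$ are constant near each point of $G$, a subsequence converges pointwise to a matching on $G$. It moves $y$ by $g_i$ whenever $y$ is interior to $W_i$. Lift it to a bijection $\Lam(W)\to\Lam(W')$ as in Lemma \ref{lem:match}. The displacement is constant on each set $\Lam(\operatorname{int}W_i)$, and the remaining points belong to a model set with a compact window of measure zero. A model set with a Riemann measurable window has a uniform density, proportional to the measure of the window. So the displacement has a uniform mean. \qed

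\section{Windows with no Riemann measurable equidecomposition}\label{s:counter}

\subsection{}
Suppose that $d=1$, the windows are Riemann measurable, and $\Lam(W)\bde\Lam(W')$. By Lemma \ref{lem:match} and \eqref{eq:orbit}, the ergodic sums of $f$ are uniformly bounded a.e. By \cite[Theorem 7.1]{GL15} this implies that $W,W'$ are $G$-equidecomposable with Riemann measurable pieces, as observed in \cite[Section 5]{EGKL25}. We show that no other lattice has this property.

\begin{theorem}\label{thm:every}
Let $\Gam$ be any lattice with $d\ge2$. There are a bounded Riemann measurable set $W$ and a parallelepiped $W'$ spanned by vectors from $G$, such that $\Lam(W-x)\bde\Lam(W'-x)$ for every $x\in\R^n$, but $W,W'$ are not $G$-equidecomposable with Riemann measurable pieces.
\end{theorem}

For some lattices the windows can be the two colors of a $2\times2$ checkerboard.

\begin{theorem}\label{thm:poly}
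Let $\beta$ be an irrational number such that $|q\beta-p|<q^{-4}$ has infinitely many solutions in integers $p$ and $q\ge1$. Suppose that $n=2$ and $G=(\Z+\beta\Z)^2$. Then there is $a>0$ such that the sets
\[
W=[0,a]^2\cup[-a,0]^2,\qquad W'=\big([0,a]\times[-a,0]\big)\cup\big([-a,0]\times[0,a]\big)
\]
satisfy $\Lam(W-x)\bde\Lam(W'-x)$ for every $x$, but are not $G$-equidecomposable with Riemann measurable pieces. For all $m,n\ge2$ there is a lattice for which the same holds with each window a union of two boxes.
\end{theorem}

We do not know whether such examples exist for $n=1$ with windows that are finite unions of intervals.

\subsection{Two lemmas}
The obstruction in both examples is the following.

\begin{lemma}\label{lem:smooth}
Let $u=\dv\ph$ a.e.\ on $\T^n$, where $\ph$ is Riemann integrable, and let $w\in C_c^\infty(\R^d)$. Then
\[
\operatorname*{ess\,sup}_x\Big|\sum_k u(x+k\al)w(k/L)\Big|=o(L^{d-1}),\qquad L\to\infty .
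\]
\end{lemma}

\begin{proof}
By summation by parts, the sum is a.e.\ equal to
\[
-L^{-1}\sum_i\sum_k\ph_i(x+k\al)\,\partial_iw(k/L)+O(L^{d-2}).
\]
The inner sum, divided by $L^d$, tends uniformly to $\int\ph_i\int\partial_iw=0$.
\end{proof}

We will violate this estimate at a sparse sequence of scales, using a flow of size about $1$ at each scale. The sum of these flows need not be bounded. The next lemma shows that, for $d\ge2$, the flows at large scales can be diverted around those at small scales.

\begin{lemma}\label{lem:super}
Let $d\ge2$. For $j\ge1$, let $F_j=\dv\ph_j$ on $\Z^d$, where $|\ph_j|\le2$. Suppose that there are sets $Z_j\subset\Z^d$ and positive integers $\ell_j<R_j$ such that
\begin{enumerate}
\item[(a)] the cubes $Q(z,R_j)$, $z\in Z_j$, are disjoint, and $\ph_j$ is supported on edges contained in the cubes $Q(z,\ell_j)$, $z\in Z_j$;
\item[(b)] $R_j-\ell_j\ge2^j|\partial Q(0,\ell_j)|$;
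\item[(c)] $\sum_{i>j}\sum_{k\in Q(z,R_j)}|F_i(k)|\le2^{-j}$ for all $z\in Z_j$.
\end{enumerate}
Then $\|F_1+\dots+F_J\|_*\le15$ for every $J$.
\end{lemma}

\begin{proof}
Fix $j\le J$, and put $\eps=2^{-j}$ and $F=F_{j+1}+\dots+F_J$. We show that if $\|F\|_*\le M$ and $M\ge2$, then $\|F_j+F\|_*\le(1+2\eps)M$. The lemma then follows by downward induction, since $2\prod_j(1+2^{1-j})\le2e^2<15$.

Let $S$ be finite. For $z\in Z_j$, let $a_z$ and $b_z$ be the numbers of edges of $\partial S$ contained in $Q(z,\ell_j)$ and in $Q(z,R_j)$ respectively. We modify $S$ near each $z$ with $b_z>0$.

If $b_z\ge R_j-\ell_j$, remove $Q(z,\ell_j)$ from $S$. This destroys the $a_z$ boundary edges in that cube, and by (b) it creates at most $\eps b_z$ new ones.

If $b_z<R_j-\ell_j$, then one of the shells $\{k:|k-z|=r\}$, $\ell_j<r\le R_j$, contains no edge of $\partial S$. The shell is connected because $d\ge2$, so $\1_S$ is constant on it. Give $\1_S$ the same value inside the shell. This destroys the $a_z$ edges and creates none.

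Only edges contained in $Q(z,R_j)$ are affected. So the resulting finite set $S'$ satisfies
\[
|\partial S'|\le(1+\eps)|\partial S|-a,\qquad a=\sum_z a_z .
\]
By (a) we have $|F_j(S)|\le2a$. At most $|\partial S|$ cubes were modified, so (c) gives $|F(S)-F(S')|\le\eps|\partial S|$. Therefore
\[
|(F_j+F)(S)|\le2a+M|\partial S'|+\eps|\partial S|\le(1+2\eps)M|\partial S|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:every}}
Fix a smooth function $w$ with compact support in $(0,1)^d$ and integral $1$.

\subsubsection{}
Suppose that $Z\subset\Z^d$ meets every cube of side $s$, and put $L=s^d$. Divide $[0,L)^d$ and $[0,L)^d+Le_1$ into cubes of side $s$, and pick one point of $Z$ in each. Let $g$ be $1$ at the points picked in the first large cube, $-1$ at those picked in the second, and $0$ elsewhere.

Then $g$ is the divergence of a flow bounded by $2$ and supported in $Q(0,2L)$. Indeed, first spread each unit mass uniformly over its small cube, along a spanning tree. This leaves the densities $1/L$ and $-1/L$ on the two large cubes. Then move each mass $1/L$ by $Le_1$ along a straight line. Each of the two steps sends at most $1$ through any edge. Also, by convergence of Riemann sums,
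\begin{equation}\label{eq:g}
\sum_kg(k)w(k/L)=(1+o(1))(L/s)^d=(1+o(1))L^{d-1},\qquad s\to\infty .
\end{equation}

\subsubsection{}
Fix $y\in\T^n$ whose orbit does not contain $0$. We construct by induction functions $f_j$ on $\T^n$, each the divergence of a Riemann integrable flow, and compact sets $K_j$ not containing $0$.

At step $j$, choose $0<\delta_j<2^{-j}$ such that $U_j=(0,\delta_j)^n$ is disjoint from $K_1,\dots,K_{j-1}$. By minimality, the set $Z=\{k:y+k\al\in U_j\}$ meets all sufficiently large cubes. Construct $g=g_j$ as above, with $L=L_j\ge j$ so large that the sum \eqref{eq:g} is at least $\frac34L_j^{d-1}$, and
\begin{equation}\label{eq:lower}
\Big|\sum_k(f_1+\dots+f_{j-1})(x+k\al)w(k/L_j)\Big|\le\tfrac14L_j^{d-1}\quad\text{a.e.}
\end{equation}
This is possible by Lemma \ref{lem:smooth}. Put $\ell_j=2L_j$, and choose $R_j$ satisfying condition (b) of Lemma \ref{lem:super}.

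Let $I_j$ be a closed cube centered at $y$. We take it so small that the cubes $I_j+k\al$, $|k|\le R_j$, are disjoint and avoid $0$, and that those with $g_j(k)\ne0$ lie in $U_j$. Let $K_j$ be the union of all these cubes, and put
\[
f_j=\sum_kg_j(k)\1_{I_j+k\al}.
\]
The same formula, applied to the flow for $g_j$, gives a Riemann integrable flow with divergence $f_j$.

\subsubsection{}
The function $f_j$ is supported in $U_j\cap K_j$, and $f_i$ vanishes on $K_j$ for $i>j$. Hence $f=\sum f_j$ takes only the values $0,\pm1$. It is Riemann integrable, since the sum is finite outside any neighborhood of $0$. Let $W'=[0,1)^n$. Obtain $W$ from $W'$ by removing $W'\cap\{f=-1\}$ and adding a disjoint integer translate of $W'\cap\{f=1\}$. Then $\chi_W-\chi_{W'}=f$.

For any $x$, put $Z_j=\{z:x+z\al\in I_j\}$, so that $f_j^x=\sum_{z\in Z_j}g_j(\cdot-z)$. The functions $F_j=f_j^x$ satisfy the assumptions of Lemma \ref{lem:super}, the sum in (c) being zero. Thus $\|f^x\|_*\le15$, and $\Lam(W-x)\bde\Lam(W'-x)$ by Lemma \ref{lem:match}.

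On the other hand, if $x\in I_j$, then on $Q(0,R_j)$ we have $f_j^x=g_j$ and $f_i^x=0$ for $i>j$. So by \eqref{eq:lower},
\[
\sum_kf(x+k\al)w(k/L_j)\ge\tfrac12L_j^{d-1}\quad\text{for a.e. }x\in I_j .
\]
By Lemma \ref{lem:smooth}, condition (ii) of Theorem \ref{thm:crit} fails, and hence so does (i). \qed

\subsection{Proof of Theorem \ref{thm:poly}}
Here $d=2$, $\al_1=(\beta,0)$ and $\al_2=(0,\beta)$.

\subsubsection{}
Replacing $\beta$ by $-\beta$ if needed, choose reduced fractions $p_j/q_j$ with
\[
0<\theta_j:=q_j\beta-p_j<q_j^{-4},\qquad q_1\ge1000,\qquad q_{j+1}\ge q_j^8 .
\]
Let $|k|\le q_j^4/2$. The distance from $k\beta$ to $\Z$ exceeds $1/(2q_j)$ if $q_j\nmid k$, and equals $|r|\theta_j$ if $k=rq_j$. So the times at which an orbit $t+k\beta$ visits an interval in $\T$ have the following properties.
\begin{enumerate}
\item[(V1)] Distinct visits to an interval shorter than $1/(2q_j)$ are at least $q_j$ apart.
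\item[(V2)] Two visits to a half-open interval of length $q_j\theta_j$ are less than $q_j^2$ apart, or more than $q_j^4/2$ apart.
\end{enumerate}

Put $a_j=\sum_{i<j}q_i\theta_i$ and $a=\lim a_j$, and note that $a-a_j<1/(2q_j)$. Define
\[
J_j=[a_j,a_{j+1}),\qquad J_j'=[-a_{j+1},-a_j),\qquad h_j=\1_{J_j}-\1_{J_j'} .
\]
All these intervals are disjoint, and $h=\sum h_j=\1_{[0,a)}-\1_{(-a,0)}$. In $\T$ we have
\begin{equation}\label{eq:N}
J_j=J_j'+N_j\beta,\qquad N_j=q_j^2+2\sum_{i<j}q_i^2\in[q_j^2,2q_j^2].
\end{equation}

The function $f(x_1,x_2)$ agrees with $h(x_1)h(x_2)$ outside finitely many horizontal and vertical lines. On any orbit, the difference is bounded and supported on finitely many rows and columns of $\Z^2$. So it is the divergence of a bounded flow, running perpendicularly from these lines to infinity. We may therefore work with $f=h\otimes h$.

\subsubsection{}
Fix $x=(x_1,x_2)$. We show that $\|f^x\|_*<\infty$. Put $u_j(k)=h_j(x_1+k\beta)$, $v_j(k)=h_j(x_2+k\beta)$, and write $u_{>j}=\sum_{i>j}u_i$, and similarly for $v$. Then
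\begin{equation}\label{eq:split}
f^x=\sum_ju_j\otimes v_{>j}+\sum_ju_{>j}\otimes v_j+\sum_ju_j\otimes v_j .
\end{equation}
Write $\nabla u(k)=u(k)-u(k-1)$. By \eqref{eq:N} and (V1),
\[
u_j=\nabla U_j,\qquad U_j(k)=-\sum_{i=0}^{N_j-1}\1_{J_j'}(x_1+(k-i)\beta),\qquad|U_j|\le2q_j .
\]

Suppose that $v$ is the difference of the indicators of two subsets of $\Z$, each with gaps at least $r$. Define
\[
\bar v(k)=\frac1r\sum_{i=0}^{r-1}v(k-i),\qquad
V(k)=\sum_{i=0}^{r-1}\Big(1-\frac{i+1}r\Big)v(k-i).
\]
Then $|\bar v|\le1/r$, $|V|\le1$ and $v=\bar v+\nabla V$. Hence
\begin{equation}\label{eq:prod}
u_j\otimes v=\dv\,(U_j\otimes\bar v,\ u_j\otimes V).
\end{equation}

By (V1) we may apply this with $v=v_{>j}$ and $r=q_{j+1}$. The sum over $j$ of the resulting flows is bounded, because $\sum2q_j/q_{j+1}<\infty$ and $\sum|u_j|\le1$. This takes care of the first sum in \eqref{eq:split}, and by symmetry of the second.

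For the third sum we use \eqref{eq:prod} with $v=v_j$ and $r=q_j$. The second components again have a bounded sum. It remains to treat the functions
\[
F_j=u_j\otimes\bar v_j=\dv\ph_j,\qquad\ph_j=(U_j\otimes\bar v_j,\,0),\qquad|\ph_j|\le2 .
\]
By (V2), the visits of $x_1+k\beta$ to $J_j'$ form clusters of diameter less than $q_j^2$, which are more than $q_j^4/2$ apart. The same holds for $x_2$. Let $Z_j$ be the product of the two sets of first points of clusters, and put $\ell_j=4q_j^2$ and $R_j=q_j^3$.

Condition (a) of Lemma \ref{lem:super} follows from \eqref{eq:N} and the formulas for $U_j$ and $\bar v_j$. Condition (b) holds since $|\partial Q(0,\ell_j)|\le36q_j^2$ and $q_j\ge40\cdot2^j$. As $\sum_{i>j}|F_i|\le1/q_{j+1}$ pointwise, the sum in (c) is at most $9q_j^6/q_{j+1}\le2^{-j}$. Thus $\|\sum F_j\|_*\le15$. We conclude that $\|f^x\|_*<\infty$, and so $\Lam(W-x)\bde\Lam(W'-x)$ by Lemma \ref{lem:match}.

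\subsubsection{}
Let $w_0\in C_c^\infty(0,1)$ have integral $1$. Put $q=q_j$ and $L=q^2$, and let $x_1\in[a_j,a_j+\theta_j)$. For $0\le k\le3L$, the point $x_1+k\beta$ lies in $J_j$ exactly when $k=rq$ with $0\le r<q$. By \eqref{eq:N}, it therefore does not lie in $J_j'$ for $0\le k<L$. So
\[
\sum_ku_j(k)w_0(k/L)=\sum_rw_0(r/q)=q+O(1).
\]
The corresponding sum for $u_{>j}$ is $O(1)$, by (V1). For $u_1+\dots+u_{j-1}$ it is $O(q_1+\dots+q_{j-1})=o(q)$, by summation by parts. Hence, with $w=w_0\otimes w_0$,
\[
\sum_{k\in\Z^2}f(x+k\al)w(k/L)=(1+o(1))L
\]
uniformly for $x\in[a_j,a_j+\theta_j)^2$. By Lemma \ref{lem:smooth} and Theorem \ref{thm:crit}, there is no equidecomposition with Riemann measurable pieces.

\subsubsection{}
For $n>2$, multiply both windows by $[0,1]^{n-2}$, and take
\[
\al_1=(\beta,0,\beta_3,\dots,\beta_n),\qquad\al_2=(0,\beta,0,\dots,0),
\]
with $1,\beta,\beta_3,\dots,\beta_n$ rationally independent. Then $G$ is dense. The function $f^x$ is as before, apart from finitely many columns, so the proof is unchanged.

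Finally, this $G$ arises from a lattice for any $m\ge2$. Take a linear map $\pi_2:\R^{m+n}\to\R^n$ with $\pi_2(\Z^{m+n})=G$. For almost every linear $\pi_1:\R^{m+n}\to\R^m$, the map $(\pi_1,\pi_2)$ is invertible and $\pi_1$ is injective on $\Z^{m+n}$. We let $\Gam$ be the image of $\Z^{m+n}$ under this map. \qed

\section{Measurable windows}\label{s:meas}

\subsection{}
A single model set carries no information about a general measurable window, since it depends only on a countable subset of it. The natural hypothesis concerns the translates of the windows.

\begin{theorem}\label{thm:two}
For any bounded measurable sets $W,W'\subset\R^n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Lam(W-x)\bde\Lam(W'-x)$ for all $x$ in a set of positive measure;
\item[(ii)] the same holds for almost every $x$;
\item[(iii)] there are finitely many measurable sets $W_i$ and vectors $g_i\in G$ such that $\sum\1_{W_i}=2\cdot\1_W$ and $\sum\1_{W_i+g_i}=2\cdot\1_{W'}$ a.e.
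\end{enumerate}
If $d=1$, or if $\Lam(W-x)$ is relatively dense for a.e.\ $x$, then these conditions imply that $W,W'$ are $G$-equidecomposable with measurable pieces.
\end{theorem}

By Lemma \ref{lem:match} and \eqref{eq:orbit}, this contains \cite[Theorem 4.1]{EGKL25}. Its proof combines known tools: the extreme point argument of Bowen, Kun and Sabok \cite{BKS21} and, in the relatively dense case, the theorem of \cite{CS22}. The main work of this section is to show that the factor $2$ is needed.

\begin{theorem}\label{thm:one}
Let $\Gam$ be any lattice with $d\ge2$. There are bounded measurable sets $W,W'$ such that $\Lam(W-x)\bde\Lam(W'-x)$ for a.e.\ $x$, but $W,W'$ are not $G$-equidecomposable with measurable pieces.
\end{theorem}

The obstruction is a family of infinite paths with no measurable orientation. This idea goes back to Laczkovich \cite{Lac88}, and was used in \cite{Kun21}, \cite{BKS22} for groups containing reflections. Here we have to realize it with translations alone, and in a way that excludes every finite subset of $G$ at once.

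\subsection{Proof of Theorem \ref{thm:two}}
We may assume that $W,W'$ are Borel sets. For a finite $F\subset G$, consider the set of $x$ for which there is a matching on $x+G$ with displacements in $F$. It is $G$-invariant, and by Hall's theorem it is measurable. If (i) holds, then by Lemma \ref{lem:match} it has positive measure for some $F$, and hence full measure. This gives (ii). Condition (iii) implies Hall's condition on almost every coset, and so it implies (i).

To prove (iii), fix such an $F$. Let $\mathcal P$ be the set of measurable fractional matchings, that is, of families $t=(t_g)_{g\in F}$ of nonnegative functions in $L^\infty(\R^n)$ with
\[
\sum_g t_g=\1_W,\qquad\sum_gt_g(\cdot-g)=\1_{W'} .
\]
For an amenable group, the existence of matchings on almost every orbit implies that $\mathcal P$ is nonempty \cite{Weh92}, \cite{Lac96}; see \cite[Section 2]{BKS21}. As $\mathcal P$ is convex and weak-$*$ compact, it has an extreme point $t$. Let $H$ be the bipartite graph joining $y\in W$ to $y+g\in W'$ whenever $0<t_g(y)<1$, with the isolated vertices removed. We disregard null sets throughout. All degrees in $H$ are at least $2$.

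The graph $H$ has no cycles. Otherwise there would be $\eps>0$ and a set $E$ of positive measure, each point of which starts a cycle of one fixed shape with weights in $[\eps,1-\eps]$. Taking $E$ of small diameter makes these cycles disjoint. Adding and subtracting $\eps$ alternately along them contradicts extremality.

Consequently, the sum of $\deg v-2$ over the vertices $v$ of $H$ lying over a cube of side $N$ is $O(N^{d-1})$. Integrating over $x$ and letting $N\to\infty$ shows that all degrees equal $2$. So $H$ consists of bi-infinite paths, along each of which the weights alternate between two values $s$ and $1-s$. Put $\rho(s)=s(1-s)(1-2s)$. Then $t\pm\rho(t)\in\mathcal P$, whence $\rho(t)=0$. Thus $t$ takes only the values $0,\frac12,1$, and the sets $\{t_g\ge\frac12\}$ and $\{t_g=1\}$ are the pieces required in (iii).

We turn to the last assertion. Let $Y_R$ be the invariant set of those $x$ for which the support of $\chi_W^x$ meets every cube of side $R$. Suppose first that some $Y_R$ has positive, hence full, measure. By \eqref{eq:T}, this is so in the relatively dense case. The matchings give the same property for $W'$, with a larger $R$. Regard $W,W'$ as subsets of $\R^n/q\Z^n$ for a large integer $q$. The group $G/q\Z^n=\Z^d\times\Delta$, with $\Delta$ finite, acts freely on this torus. Both sets are \emph{uniform}: for some $c>0$ they contain at least $cN^d$ points of $([0,N)^d\times\Delta)\cdot x$, for all large $N$ and a.e.\ $x$. By \cite[Theorem 2]{CS22}, uniform sets which satisfy Hall's condition a.e.\ are equidecomposable with measurable pieces.

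If $d=1$ and all the $Y_R$ are null, then by the ergodic theorem the support of $\chi_W^x$ has arbitrarily long gaps in both directions, for a.e.\ $x$. Then $H$ has no infinite path, so $t$ takes only the values $0$ and $1$. \qed

\subsection{Reduction of Theorem \ref{thm:one} to the construction of a path}
Measurable sets $E_1,\dots,E_d\subset\T^n$ define, for each $x$, the graph $P_x$ formed by the edges $\{k,k+e_i\}$ with $x+k\al\in E_i$.

\begin{proposition}\label{prop:path}
If $d\ge2$, the sets $E_i$ can be chosen so that:
\begin{enumerate}
\item[(a)] for a.e.\ $x$, the graph $P_x$ is a bi-infinite simple path;
\item[(b)] for a.e.\ $x$, every edge $e$ of $P_x$ and every $r$, only finitely many pairs of vertices of $P_x$ at distance at most $r$ in $\Z^d$ are separated by $e$ along the path;
\item[(c)] a measurable flow $\omega$ on $\T^n$ with $\dv\omega=0$ a.e., and with $\omega_i=0$ outside $E_i$, vanishes a.e.
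\end{enumerate}
\end{proposition}

Let us deduce the theorem. Put $\ph=\frac12(\1_{E_1},\dots,\1_{E_d})$ and $f=\dv\ph$. By (a), $f$ takes the values $0,\pm1$ a.e. Let $V$ be the set of $x$ for which $0$ is a vertex of $P_x$, and define
\[
W=V\setminus\{f=-1\},\qquad W'=V\setminus\{f=1\},
\]
regarded as subsets of $[0,1)^n$. Then $\chi_W-\chi_{W'}=f$ a.e.

Orient $P_x$ in either way, and consider the edges that it traverses in a positive coordinate direction. They form disjoint directed subpaths, which begin at the vertices with $f^x=1$ and end at those with $f^x=-1$. Move each point of $W$ on these subpaths one step forward, and leave the other points in place. This is a matching on $x+G$, so $\Lam(W-x)\bde\Lam(W'-x)$.

Suppose that there is an equidecomposition with measurable pieces. It gives a matching on almost every coset. Send a unit along $P_x$ from each point to its partner. By (b), each edge is used finitely many times. We obtain a measurable integer flow $\psi$ on $\T^n$ with $\dv\psi=f$. Then $\omega=\psi-\ph$ has zero divergence, and $\omega_i\in\frac12+\Z$ on $E_i$. This contradicts (c), and proves Theorem \ref{thm:one}.

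\subsection{Proof of Proposition \ref{prop:path}}

\subsubsection{}
We choose by induction integers $L_0=1$ and $L_j=N_jL_{j-1}$, where $N_j$ is even and $N_j\ge C2^j$ for a large constant $C=C(d)$. Given $L_j$, the Rokhlin lemma for free $\Z^d$-actions \cite{KW72} provides a Borel set $B_j\subset\T^n$ whose translates by $k\al$, $k\in[0,L_j]^d$, are disjoint and have total measure at least $1-2^{-j}$. Since $2L_j\Z^d\al$ is dense in $\T^n$, we can then choose
\[
k_j\in L_je_2+2L_j\Z^d
\]
such that $k_j\al$ is within $1/j$ of $0$, and
\begin{equation}\label{eq:kj}
\sum_{i\le j}(L_i+1)^d\mes\big(B_i\setminus(B_i-k_j\al)\big)<1/j .
\end{equation}
At the next step we require in addition that $N_{j+1}\ge j|k_j|$.

Let $t_j\in\T^n$ be points to be chosen below. Given $x$, a \emph{$j$-cube} is a set $z+[0,L_j]^d\subset\Z^d$ with $x+z\al\in B_j+t_j$. Distinct $j$-cubes are disjoint.

\subsubsection{}
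Consider a $j$-cube $D$. Take its corner as the origin, put $L=L_j$ and $\ell=L_{j-1}$, and write points as $(s,y)\in\Z\times\Z^{d-1}$. The \emph{core} of $D$ is $[\ell,L-\ell]^d$. The \emph{rows} of $D$ are the segments
\[
[2\ell,L-2\ell]\times\{y\},\qquad y\in\{\ell,2\ell,\dots,L-\ell\}^{d-1}.
\]
Their number is odd. Fix an ordering of these $y$, from $y_-$ to $y_+$ say, in which consecutive terms differ by $\ell$ in a single coordinate. The \emph{snake} starts at $(\ell,y_-)$ and runs through the rows in this order, alternately to the right and to the left. It passes between consecutive rows along segments of length $\ell$, and ends at $(L-\ell,y_+)$.

Given a line $\Z\times\{y_0\}$ meeting the core, we define its \emph{detour}. This path goes from $(\ell,y_0)$ to $(\ell,y_-)$ by a shortest path, follows the snake, and then goes to $(L-\ell,y_0)$ by a shortest path. The shortest paths are chosen by a fixed rule. The detour lies in the core. Replacing the part of the line in the core by the detour gives a simple path with the following property:
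\begin{enumerate}
\item[($*$)] the subpath between two vertices at distance less than $\ell$ is monotone in each coordinate.
\end{enumerate}
Indeed, the snake is a simple path in the grid of mesh $\ell$, in which disjoint edges are at distance at least $\ell$. Each of the two parts of the path with $s<2\ell$ and with $s>L-2\ell$ is monotone.

For $j\ge2$, call a $(j-1)$-cube a \emph{child} of $D$ if it lies in $[3\ell,L-3\ell]^d$ and its core meets a row of $D$. A child meets the detour only in this row. A cube is \emph{active} if it has an infinite chain of ancestors.

Let $Y$ be the set of $x$ for which $[0,L_1]^d$ is an active $1$-cube. The possible corners of children make up a proportion $1-O(1/N_j+1/N_{j-1})\ge1-2^{-j}$ of the points of a $j$-cube. So if the $t_j$ are independent and uniformly distributed, any given $x$ belongs to $Y$ with probability at least $\mes(B_1)\prod_{j\ge2}(1-2^{-j})^2>0$. We can thus fix the $t_j$ so that $\mes Y>0$. By ergodicity, active $1$-cubes then exist for a.e.\ $x$.

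\subsubsection{}
Every active cube $D$ has a distinguished line, given by the row of its parent, and hence a detour. Define a simple path $P(D)$ in the core of $D$ recursively: take the detour, and for each child $D'$ replace the part of the row in the core of $D'$ by $P(D')$. Thus $P(D)$ extends $P(D')$ at both ends.

The ancestors of any active cube exhaust $\Z^d$, so any two active cubes have a common ancestor. Hence the union $P_x$ of all the paths $P(D)$ is a single bi-infinite simple path. The construction is measurable and commutes with translations, so it defines sets $E_i$ satisfying (a). Note that the part of $P_x$ in an active cube $D$ is a subpath. It consists of $P(D)$ and two segments of the distinguished line.

\subsubsection{}
We prove (b). For all large $j$ there is an active $j$-cube $D_j$ with $e$ in $P(D_j)$. Fix such a $j$ with $L_{j-1}>r$. We claim that two vertices $v,v'$ at distance at most $r$ which are separated by $e$ must both lie in $D_j$. Let $i\ge j$ be the least index with $v,v'\in D_i$, and suppose that $i>j$.

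Assume first that one of $v,v'$ lies in the core of a child $D'$ of $D_i$. Then both lie in $D'$, since $r<L_{i-2}$. The subpath between them contains $e$ and lies in $D'$. So $D'=D_{i-1}$, contrary to the choice of $i$.

Otherwise both $v$ and $v'$ lie on the path obtained from the distinguished line of $D_i$ by inserting its detour. Between them, this path crosses the whole core of $D_{i-1}$, along a segment of length $L_{i-1}-2L_{i-2}>r$. This contradicts ($*$), and proves (b).

\subsubsection{}
We prove (c). On almost every orbit, $\omega$ is a constant multiple of the unit flow along $P_x$. If $\omega$ does not vanish a.e., then by ergodicity this multiple is a.e.\ nonzero, and so $\omega$ orients $P_x$. For $x\in Y$, let $\xi(x)=1$ or $-1$ according as the path enters the cube $[0,L_1]^d$ from the left or from the right. Put $\xi=0$ outside $Y$. This is a measurable function.

Let $x\in Y$, and let $D_1=[0,L_1]^d,D_2,D_3,\dots$ be the chain of ancestors. By \eqref{eq:kj} and the choice of $N_{j+1}$, the following holds outside a set of $x$ whose measure tends to $0$ as $j\to\infty$. For every $i\le j$ the set $D_i+k_j$ is an $i$-cube, and $D_j+k_j$ lies in $D_{j+1}$ at distance at least $3L_j$ from its faces.

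For such $x$, the cube $D_j+k_j$ is another child of $D_{j+1}$. Since $k_j\in L_je_2+2L_j\Z^d$, its row and the row of $D_j$ are traversed in opposite directions. The direction in which a child is crossed is determined by its position in its parent and by the direction in which the parent is crossed, and it reverses with the latter. So $D_1$ and $D_1+k_j$ are crossed in opposite directions, that is, $\xi(x+k_j\al)=-\xi(x)$. It follows that
\[
\liminf_{j\to\infty}\|\xi(\cdot+k_j\al)-\xi\|_{L^1(\T^n)}\ge2\mes Y>0 .
\]
Since $k_j\al\to0$, this contradicts the continuity of translations in $L^1$. \qed

\end{document}
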